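\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hp{\mathbb{H}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OK{\mathcal{O}_{K}}
\def\D{\mathcal{D}}
\def\Ht{\widetilde{H}}
\def\Zt{\widetilde{Z}}
\def\Rt{\widetilde{R}}
\def\Rh{\widehat{R}}
\def\pr{\pi_{\widetilde{H}}}
\def\eps{\varepsilon}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\begin{document}

\title[Subvarieties of BO, Sankaran and OT manifolds]{Subvarieties of Battisti--Oeljeklaus, Sankaran and OT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subvarieties of the non-K\"ahler manifolds of Battisti and Oeljeklaus that are not contained in the divisor at infinity, and all subvarieties of OT manifolds. Those of positive dimension are flat, come from subfields of the underlying number field, and have algebraic dimension zero. In particular the manifolds themselves have algebraic dimension zero, with no hypothesis on reciprocal units. The proofs also apply to Sankaran manifolds and extend to products.
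\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
\noindent In this article we classify the subvarieties of three families of compact complex manifolds attached to number fields, due to Sankaran (\cite{San}), to Oeljeklaus and Toma (\cite{OT}) and to Battisti and Oeljeklaus (\cite{BO}). In each case one takes a number field $K$ of degree $n$ and a group $W\cong\Z^{b}$ of units of $K$. The manifold $Y$ is the union of $Y_{0}=(\Hp^{b}\times\C^{m-b})/(W\ltimes\OK)$ and of a divisor at infinity, which is empty for OT manifolds.\\

For the manifolds of \cite{BO}, which we call \emph{BO manifolds}, Battisti and Oeljeklaus prove that $Y_{0}$ contains no hypersurface and that $Y$ has algebraic dimension zero, provided that $W$ contains a non-reciprocal unit (\cite{BO}, proposition~3.8). Their threefold built from a Salem number does not satisfy this condition, and they leave its algebraic dimension open. Oeljeklaus recently determined when the Cousin group $\C^{m}/\OK$ has non-constant meromorphic functions (\cite{Oe}). It does have some in the Salem example.\\

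More is known about OT manifolds. They contain no hypersurfaces (\cite{BO2}) and no curves (\cite{Ve1}), and their surfaces are described in \cite{Ve2}. They have no proper subvarieties of positive dimension if $K$ has a single complex place (\cite{OV}), or if every $\eta\neq1$ in $W$ generates $K$ (\cite{OVV}). In the latter paper, which is the closest to ours, Ornea, Verbitsky and Vuletescu show that the subvarieties of \emph{smallest} positive dimension are flat, and they point out that no characterization of the subvarieties is known in general. Moosa and Toma (\cite{MT}) describe the subvarieties of the powers of an OT manifold that has no proper subvarieties of positive dimension.\\

Our main result, theorem~\ref{main}, holds for the three families and in every dimension. \emph{The subvarieties of positive dimension of $Y$ that meet $Y_{0}$ all have algebraic dimension zero. They are exactly those obtained from the affine subspaces $\kappa+\mu K'_{\C}$, where $\kappa,\mu\in K$, the space $K'_{\C}$ is the complex span of a subfield $K'\subset K$, and the pair $(K',\mu)$ satisfies the three explicit conditions of definition~\ref{adapted}.}

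Thus every BO manifold has algebraic dimension zero, and if $b$ and $n$ are coprime, all its proper subvarieties of positive dimension lie at infinity. Every subvariety of positive dimension of an OT manifold is an immersed OT manifold, and we obtain a necessary and sufficient condition for a proper one to exist. We also prove that $Y_{0}$ never contains a closed hypersurface, whether or not it extends to $Y$, so that both conclusions of \cite{BO}, proposition~3.8, hold without hypothesis. Finally we treat arbitrary products of these manifolds and deduce that the field $K$ is a bimeromorphic invariant of $Y$. We do not classify the subvarieties contained in the divisor at infinity. The theorem is false for them, since this divisor can contain an abelian surface.\\

Here is the plan. Section~\ref{prelim} fixes notations and describes a subvariety near infinity.

The classification occupies section~\ref{classif}. It is carried out in three steps and followed by remarks on what it says for each family.

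Section~\ref{further} deals with hypersurfaces of $Y_{0}$, products and meromorphic maps.

We end with three examples.

\section{\label{prelim}Preliminaries}
\noindent This section has four parts. The first two recall the objects of \cite{BO}. The third gives a local model at infinity, and the last attaches a monodromy group to a subvariety. By a \textbf{subvariety} we mean an irreducible closed analytic subset, and $a(Z)$ denotes the algebraic dimension of $Z$.

\subsection{Number-theoretic notations}
Let $K$ be a number field of degree $n=s+2t$ with $s>0$. Its real embeddings are $\sigma_{1},\dots,\sigma_{s}$ and the others are numbered so that $\sigma_{s+t+j}=\bar\sigma_{s+j}$. Fix $m\in\{s+t,n\}$ and set
\[H:=\{0\}\times\C^{n-m}\subset\C^{n},\qquad V:=\C^{n}/H=\C^{m},\qquad E:=K\otimes_{\Q}\R .\]
We identify $E\otimes_{\R}\C$ with $\C^{n}$ by $(\sigma_{1},\dots,\sigma_{n})$, and we view $K\subset E$ as subrings of $V$ by $(\sigma_{1},\dots,\sigma_{m})$. Then $V=E+iE$. The ideal $\Ht:=E\cap iE$ of $E$ is the common kernel of $\sigma_{1},\dots,\sigma_{s}$ if $m=s+t$, and it is zero if $m=n$. Let $\pr:E\to E/\Ht$ be the projection and define
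\[q:V\longrightarrow E/\Ht,\qquad q(x+ix'):=\pr(x')\quad(x,x'\in E).\]
Its kernel is $E$, so $q$ induces a proper map on $C_{0}:=V/\OK$. For $j\leqslant s$, the function $y_{j}:=\operatorname{Im}z_{j}$ is a linear function of $q(z)$.

For a $\Q$-subspace $M\subset K$, let $M_{\R}$ and $M_{\C}$ be its real and complex spans in $V$. Since $M_{\C}\cap E=M_{\R}+i(M_{\R}\cap\Ht)$, one has
\begin{equation}\label{complex}
M_{\C}\cap E=M_{\R}\iff M_{\R}\cap\Ht\text{ is a complex subspace of }V.
\end{equation}

\subsection{The manifolds}
Let $1\leqslant b\leqslant s$ and let $W$ be a group of totally positive units which $\eta\mapsto\ln\eta:=(\ln\sigma_{1}(\eta),\dots,\ln\sigma_{b}(\eta))$ maps isomorphically onto a full lattice of $\R^{b}$. Set
\[E^{+}:=\{x\in E~|~\sigma_{1}(x),\dots,\sigma_{b}(x)>0\},\qquad \D:=E+iE^{+}=\Hp^{b}\times\C^{m-b},\]
and $\Gamma:=W\ltimes\OK$, $U_{0}:=\D/\OK$, $Y_{0}:=\D/\Gamma$. An element $z\mapsto\eta z+\lambda$ of $\Gamma$ with $\eta\neq1$ has no eigenvalue $1$. Its only fixed point in $V$ is $\lambda/(1-\eta)\in K$, and this point lies on every affine subspace that the element preserves.

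Let $\Delta$ be a $W$-invariant fan in $E$, regular with respect to $\OK$, such that $|\Delta|\subset E^{+}\cup\{0\}$ and $\pr$ is injective on $|\Delta|$. The group $H$ acts freely and properly on the toric manifold $X_{\Delta}\supset\C^{n}/\OK$ (\cite{BO}, section~2.1). The manifold $X:=X_{\Delta}/H$ contains $C_{0}$ as a dense open orbit. Put $U:=U_{0}\cup(X\setminus C_{0})$.

\begin{Def}\label{class}
If $W$ acts freely, properly discontinuously and cocompactly on the open set $U\subset X$, we call $Y:=U/W$ a \textbf{manifold of type} $(K,W,\Delta)$.
\end{Def}

BO manifolds are of this form, with $m=s+t$ and $b<s$, by section~2 of \cite{BO}. OT manifolds correspond to $m=s+t$, $b=s$ and $\Delta=\{0\}$. Sankaran's construction for the cone $E^{+}$ corresponds to $m=n$ (see \cite{BO}, section~2.3). From now on $Y$ is any manifold of type $(K,W,\Delta)$.

\subsection{The divisor at infinity}
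Let $\tau\in\Delta$ have primitive generators $v_{1},\dots,v_{k}$, and complete them to a basis of $\OK$. The toric chart of $\tau$ is $\C^{k}\times(\C^{*})^{n-k}$, with coordinates $w_{l}$ such that $z=\frac{1}{2i\pi}\sum_{l\leqslant n}v_{l}\log w_{l}$ on the open orbit. Compose with a local section of $X_{\Delta}\to X$. Near any point of $X\setminus C_{0}$ we get, for a suitable $\tau\neq\{0\}$,
\begin{equation}\label{local}
z\equiv h+\frac{1}{2i\pi}\sum_{l=1}^{k}v_{l}\log w_{l}\pmod{\OK}.
\end{equation}
Here $h$ is holomorphic with values in $V$, the $w_{l}$ vanish at the point, and $X\setminus C_{0}$ is given by $w_{1}\cdots w_{k}=0$.

\begin{Lem}\label{boundary}
\emph{a)} The forms $dz_{j}$ extend meromorphically to $U$.

\emph{b)} For $j\leqslant b$, the function $y_{j}$ tends to $+\infty$ along $U\setminus U_{0}$. For every compact set $C\subset U$, the ratio $y_{j}/(1+\|q\|)$ lies between two positive constants on $C\cap U_{0}$.

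\emph{c)} A subset of $C_{0}$ is relatively compact in $X$ if and only if its image under $q$ stays at bounded distance from a finite union of cones $\pr(\tau)$, $\tau\in\Delta$.

\emph{d)} The set $U\setminus U_{0}$ is a countable union of compact analytic sets.
\end{Lem}
\begin{proof}
Equation~(\ref{local}) gives a). It also gives $q=-\frac{1}{2\pi}\sum\ln|w_{l}|\,\pr(v_{l})+O(1)$ with $v_{l}\in E^{+}$, whence b) and the ``only if'' part of c). For the converse, the image of $i\tau$ in the chart of $\tau$ lies in the compact set $[0,1]^{k}\times\{1\}^{n-k}$, and $q$ is proper on $C_{0}$.

The divisors of $U$ attached to the rays of $\Delta$ form a locally finite family. The group $W$ permutes them freely, because a unit that fixes a non-zero element of $\OK$ equals $1$. Let $C$ be compact with $WC=U$. Each of these divisors meets $\eta C$ for finitely many $\eta$ only, so it is compact.
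\end{proof}

\subsection{\label{monodromy}The monodromy of a subvariety}
Let $Z\subset Y$ be a subvariety of positive dimension that meets $Y_{0}$. Choose a resolution $R\to Z$ such that the complement of the preimage $R_{0}$ of $Y_{0}$ is a normal crossing divisor. Let $\Rt$ be a connected component of $R_{0}\times_{Y_{0}}\D$. It is a resolution of an irreducible component $\Zt$ of the preimage of $Z\cap Y_{0}$ in $\D$.

Let $\Gamma_{Z}\subset\Gamma$ be the stabilizer of $\Zt$, so that $R_{0}=\Rt/\Gamma_{Z}$, and let $W_{Z}$ be its image in $W$. Set
\[\Lambda_{Z}:=\Gamma_{Z}\cap\OK,\qquad M:=\Q\Lambda_{Z}\subset K.\]
Both are stable under $W_{Z}$. The manifold $\Rh_{0}:=\Rt/\Lambda_{Z}$ is the complement of a divisor in a connected component $\Rh$ of $R\times_{Y}U$. The map $\Rh\to U$ is proper, and $\Rh/W_{Z}=R$ is compact.

\begin{Lem}\label{localR}
Near a point of $\Rh\setminus\Rh_{0}$, choose centred coordinates in which this divisor is $u_{1}\cdots u_{e}=0$. There are a cone $\tau\in\Delta$, non-zero elements $\lambda_{1},\dots,\lambda_{e}$ of $\tau\cap\Lambda_{Z}$ and a holomorphic map $h$ such that
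\[z\equiv h+\frac{1}{2i\pi}\sum_{l=1}^{e}\lambda_{l}\log u_{l}\pmod{\Lambda_{Z}}.\]
In particular $z$ induces a holomorphic map $\ell:\Rh\to V/M_{\C}$.
\end{Lem}
\begin{proof}
Each function $w_{l}$ of (\ref{local}) pulls back to a unit times a monomial in $u_{1},\dots,u_{e}$, and each of these variables occurs. This gives the formula modulo $\OK$, with non-zero $\lambda_{l}\in\tau\cap\OK$. The translation by $\lambda_{l}$ is the monodromy of $\Rt\to\Rh_{0}$ around $u_{l}=0$, so $\lambda_{l}\in\Lambda_{Z}$. It remains to add a constant of $\OK$ to $h$.
\end{proof}

The last assertion of the next lemma is proved with the exact semipositive form used for OT manifolds in \cite{OV} and \cite{Ve1}.

\begin{Lem}\label{nondeg}
The function $z_{1}$ is not constant on $\Zt$. Moreover $W_{Z}\neq\{1\}$, $\Lambda_{Z}\neq\{0\}$ and $\dim Z\geqslant2$.
\end{Lem}
\begin{proof}
Suppose that $z_{1}$ is constant. Then $R_{0}=R$ by lemma~\ref{boundary}~b), and $\Gamma_{Z}$ is trivial because $\Gamma$ acts freely on the first factor $\Hp$. So $\Zt\subset V$ is compact and reduces to a point, a contradiction.

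If $W_{Z}=\{1\}$, the pluriharmonic function $y_{1}$ descends to $R_{0}$ and attains its minimum by lemma~\ref{boundary}~b). Then $z_{1}$ is constant.

If $\Lambda_{Z}=\{0\}$, then $R_{0}=R$ by lemma~\ref{localR}. The group $\Gamma_{Z}\cong W_{Z}$ is abelian and non-trivial, so it fixes a point $\kappa\in K$. The function $\arg(z_{1}-\sigma_{1}(\kappa))\in(0,\pi)$ descends to a pluriharmonic function on $R$, and $z_{1}$ is again constant.

If $Z$ is a curve, $-\ln y_{1}$ is subharmonic on $\Rh$, and $W_{Z}$ changes it by additive constants. Hence $i\partial\bar\partial(-\ln y_{1})$ is an exact positive measure on $R$, and it must vanish. On $R_{0}$ it equals $i\,dz_{1}\wedge d\bar z_{1}/4y_{1}^{2}$, so $z_{1}$ is constant once more.
\end{proof}

\section{\label{classif}Classification of the subvarieties}
\noindent We begin by naming the objects that will appear.

\begin{Def}\label{adapted}
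Let $K'\subset K$ be a subfield and $\mu\in K\cap E^{+}$. Let $b'$ be the number of distinct restrictions of $\sigma_{1},\dots,\sigma_{b}$ to $K'$. The pair $(K',\mu)$ is \textbf{adapted} if
\begin{itemize}
\item[(A1)] the group $W\cap K'$ has rank $b'$;
\item[(A2)] $K'_{\R}\cap\Ht$ is a complex subspace of $V$;
\item[(A3)] $|\Delta|\cap(\mu K'_{\R}+\Ht)\subset\mu K'_{\R}$.
\end{itemize}
For $\kappa\in K$, we write $Z(K',\mu,\kappa)$ for the closure in $Y$ of the image of $(\kappa+\mu K'_{\C})\cap\D$.
\end{Def}

The rank of $W\cap K'$ is always at most $b'$, since $\ln(W\cap K')$ is discrete in a space of dimension $b'$.

In the first step we show that every subvariety meeting $Y_{0}$ is flat. In the second we show that it comes from an adapted pair. The third step is the converse. In the first two steps we keep the notations of section~\ref{monodromy}.

\subsection{Step 1}
Let $\mathfrak{s}$ be the Lie algebra of the vector fields $\sum_{k}(\beta_{k}z_{k}+v_{k})\,\partial/\partial z_{k}$, with $\beta,v\in\C^{m}$, that are tangent to $\Zt$. It is stable under $\Gamma_{Z}$. The following lemma is modelled on Dumitrescu's theorem that meromorphic rigid geometric structures are locally homogeneous on a dense open set in algebraic dimension zero (\cite{Du}; see also \cite{BD} for OT manifolds). The argument of \cite{OVV} uses the derivatives of order one among those below.

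\begin{Lem}\label{homog}
If $a(Z)=0$, the fields of $\mathfrak{s}$ span the tangent space of $\Zt$ at each point of a non-empty open subset.
\end{Lem}
\begin{proof}
Choose $I\subset\{1,\dots,m\}$ such that $(z_{k})_{k\in I}$ are local coordinates at a general point of $\Zt$. By lemma~\ref{boundary}~a), the coordinate vector fields $\partial_{k}$, $k\in I$, are meromorphic on $\Rh$. So are the functions
\[c_{j,\alpha}:=\partial^{\alpha}z_{j}\qquad(j\notin I,\ \alpha\in\N^{I}\setminus\{0\}).\]
Give $c_{j,\alpha}$ the weight $e_{j}-\alpha\in\Z^{m}$, where $(e_{j})$ is the canonical basis. An element of $W_{Z}$ with diagonal entries $\eta_{1},\dots,\eta_{m}$ multiplies $c_{j,\alpha}$ by $\eta_{j}\prod_{k}\eta_{k}^{-\alpha_{k}}$. Hence a Laurent monomial of weight zero in the non-zero $c_{j,\alpha}$ is a meromorphic function on $R$, and it is constant.

By Baire's theorem there is a smooth point $p\in\Zt$ where $(z_{k})_{k\in I}$ are coordinates and where none of the non-zero $c_{j,\alpha}$ vanishes. Let $v\in T_{p}\Zt\subset V$. By the above, every integral linear relation between the weights of the non-zero $c_{j,\alpha}$ also holds between the numbers $d\log c_{j,\alpha}(v)$. So there is $\beta\in\C^{m}$ such that
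\begin{equation}\label{weights}
dc_{j,\alpha}(v)=\Big(\beta_{j}-\sum_{k\in I}\alpha_{k}\beta_{k}\Big)c_{j,\alpha}(p)\quad\text{for all }j,\alpha.
\end{equation}
The field $\xi:=\sum_{k=1}^{m}(v_{k}+\beta_{k}(z_{k}-p_{k}))\,\partial/\partial z_{k}$ takes the value $v$ at $p$. It is tangent to $\Zt$ near $p$ if the functions
\[G_{j}:=\sum_{k\in I}\big(v_{k}+\beta_{k}(z_{k}-p_{k})\big)\partial_{k}z_{j}-v_{j}-\beta_{j}(z_{j}-p_{j})\qquad(j\notin I)\]
vanish there. Now $G_{j}(p)=0$ because $v$ is tangent, and $\partial^{\alpha}G_{j}(p)=0$ for $\alpha\neq0$ is equation~(\ref{weights}). Since $\Zt$ is irreducible, $\xi\in\mathfrak{s}$. Thus $\mathfrak{s}$ spans the tangent space at $p$, hence at all nearby points.
\end{proof}

\begin{Lem}\label{transl}
If $a(Z)=0$, then $(z+M_{\C})\cap\D\subset\Zt$ for every $z\in\Zt$.
\end{Lem}
\begin{proof}
By lemma~\ref{nondeg}, some $\gamma\in\Gamma_{Z}$ has a linear part $\eta$ without eigenvalue $1$. Take its fixed point as the origin. Then $\gamma$ acts on $\mathfrak{s}$ by $(\beta,v)\mapsto(\beta,\eta v)$. Therefore $\mathfrak{s}=\mathfrak{d}\oplus\mathfrak{n}$, where $\mathfrak{d}$ consists of diagonal linear maps and $\mathfrak{n}\subset V$ of constant fields. Taking brackets gives $\mathfrak{d}\mathfrak{n}\subset\mathfrak{n}$. Write $V/\mathfrak{n}=V_{0}\oplus V_{1}$, where $V_{0}$ is the kernel of $\mathfrak{d}$ and $V_{1}$ is the sum of its other weight spaces.

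The projection $V\to V_{0}$ kills $\mathfrak{d}z+\mathfrak{n}$ for every $z$, so it is constant on $\Zt$ by lemma~\ref{homog}. It therefore kills every $\lambda\in\Lambda_{Z}$, and the class of $\lambda$ lies in $V_{1}$. On the other hand, translation by $\lambda$ changes $\delta\in\mathfrak{d}$ by the constant field $-\delta\lambda$. Hence $\delta\lambda\in\mathfrak{n}$, and the class of $\lambda$ lies in $V_{0}$. So $\lambda\in\mathfrak{n}$, and $M_{\C}\subset\mathfrak{n}$. We conclude by the convexity of $\D$.
\end{proof}

\begin{Prop}\label{flat}
Let $Z\subset Y$ be a subvariety of positive dimension meeting $Y_{0}$. Then $a(Z)=0$ and $\Zt=(\kappa+M_{\C})\cap\D$ for some $\kappa\in K$.
\end{Prop}
\begin{proof}
We argue by induction on $d=\dim Z$. The case $d=1$ is empty by lemma~\ref{nondeg}. Let $d\geqslant2$. There are countably many pairs $(\kappa,M)$, so by induction only countably many subvarieties of dimension $d-1$ meet $Y_{0}$. They cannot cover a non-empty open subset of $Z$. The components of the level sets of a non-constant meromorphic function would do so. Hence $a(Z)=0$.

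It now suffices to prove that the map $\ell$ of lemma~\ref{localR} is constant. Indeed, by lemma~\ref{transl}, $\Zt$ is then the trace on $\D$ of a translate of $M_{\C}$, and this translate contains the fixed point $\kappa\in K$ of any element of $\Gamma_{Z}\setminus\Lambda_{Z}$.

Suppose first that $Z\not\subset Y_{0}$. Lemma~\ref{localR} gives a non-zero $\lambda\in|\Delta|\cap\Lambda_{Z}$. For $z\in\Zt$ and $\nu\in\N$, the points $z+i\nu\lambda$ belong to $\Zt$ and have the same class as $z$ modulo $M_{\C}$. Lift them to $\Rt$ and project to $\Rh$. By lemma~\ref{boundary}~c) and the properness of $\Rh\to U$, the resulting sequence accumulates at a point of $\Rh\setminus\Rh_{0}$. Thus $\ell(\Rh)=\ell(\Rh\setminus\Rh_{0})$. By lemma~\ref{boundary}~d), $\Rh\setminus\Rh_{0}$ is a countable union of compact analytic sets. So $\ell$ takes countably many values and is constant.

Suppose now that $Z\subset Y_{0}$. The equivariant map $y:=(y_{1},\dots,y_{b}):\Rh\to\R_{>0}^{b}$ is proper, because $W_{Z}$ acts cocompactly on the source and properly on the target. If $j,k\leqslant b$ and $\sigma_{j}=\sigma_{k}$ on $W_{Z}$, then $y_{j}/y_{k}$ descends to $R$ and has a maximum $c$. The pluriharmonic function $cy_{k}-y_{j}\geqslant0$ has a zero, so it vanishes identically. Consequently $y(\Rh)$ lies in a subspace $Q\subset\R^{b}$ which is a sum of lines, one in each joint eigenspace of $W_{Z}$.

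By lemma~\ref{transl}, $y(M_{\C})\subset Q$. This subspace is stable under $W_{Z}$. For $0\neq\lambda\in\Lambda_{Z}$ it contains the vector $y(i\lambda)$, which has no zero coordinate. Hence $y(M_{\C})=Q$. Fix $y^{0}\in y(\Rh)$. By lemma~\ref{transl} again, every point of $\Zt$ is congruent modulo $M_{\C}$ to a point of $\Zt$ where $y=y^{0}$. So $\ell(\Rh)=\ell(y^{-1}(y^{0}))$ is compact, and $\ell$ is constant by the maximum principle.
\end{proof}

\subsection{Step 2}
We now determine which spaces $M$ can occur.

\begin{Lem}\label{A23}
The space $M_{\R}\cap\Ht$ is complex, and $|\Delta|\cap(M_{\R}+\Ht)\subset M_{\R}$.
\end{Lem}
\begin{proof}
The proper map $\Rh_{0}\to U_{0}$ factors through a surjection onto $\Zt/\Lambda_{Z}$. So the fibres of $q$ on $\Zt/\Lambda_{Z}$ are compact. They are copies of $(M_{\C}\cap E)/\Lambda_{Z}$, and (\ref{complex}) gives the first assertion.

Let $0\neq v\in|\Delta|$ and $x\in M_{\R}$ satisfy $\pr(v)=\pr(x)$. For integers $\nu\geqslant1$, the point $\kappa+i\nu x$ lies in $\Zt$ and is mapped by $q$ to $\nu\pr(v)$. As before, these points give a sequence in $\Rh$ that accumulates at a point of $\Rh\setminus\Rh_{0}$. Let $\tau'\subset|\Delta|\cap M_{\R}$ be the cone spanned by the $\lambda_{l}$ of lemma~\ref{localR} at this point. Along a subsequence, $\nu\pr(v)$ stays at bounded distance from $\pr(\tau')$. Hence $\pr(v)\in\pr(\tau')$, and $v\in\tau'$ because $\pr$ is injective on $|\Delta|$.
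\end{proof}

The space $M$ is a vector space over the field $K_{0}:=\Q(W_{Z})$. For $j\leqslant b$, let $\eps_{j}\in K_{0}\otimes\R\subset E$ be the idempotent attached to the real embedding $\sigma_{j}|_{K_{0}}$. Thus $\sigma_{l}(\eps_{j})$ is $1$ if $\sigma_{l}=\sigma_{j}$ on $K_{0}$, and $0$ otherwise. One has $\eps_{j}M_{\R}\subset M_{\R}$.

\begin{Lem}\label{eigen}
\emph{a)} If $j\leqslant b$, $x\in\eps_{j}M_{\R}$ and $\sigma_{j}(x)=0$, then $x\in\Ht$.

\emph{b)} The rank of $W_{Z}$ is at least the number of distinct idempotents $\eps_{j}$.
\end{Lem}
\begin{proof}
The set $M^{+}:=M_{\R}\cap E^{+}$ is not empty, since $\Zt$ is not, and $\kappa+iM^{+}\subset\Zt$. Fix $x_{0}\in M^{+}$. Since $R$ is compact, a $W_{Z}$-invariant function on $\Rh_{0}$ that is bounded near each point of $\Rh$ is bounded.

a) By lemma~\ref{boundary}~b), this applies to $\|\eps_{j}q\|/y_{j}$, and to $y_{j}/y_{k}$ when $\eps_{k}=\eps_{j}$. So there is $c>0$ such that, for all $x'\in M^{+}$ and all such $k\leqslant b$,
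\[\|\pr(\eps_{j}x')\|\leqslant c\,\sigma_{j}(x'),\qquad\sigma_{j}(x')\leqslant c\,\sigma_{k}(x').\]
On the line $x_{0}+\R x$, the form $\sigma_{j}$ is constant, and so are the $\sigma_{k}$ with $\eps_{k}\neq\eps_{j}$. By the second inequality the line cannot reach the boundary of $M^{+}$, so it lies in $M^{+}$. The first inequality then forces $\pr(x)=0$.

b) Let $J\subset\{1,\dots,b\}$ index the distinct idempotents. If the rank of $W_{Z}$ is less than $|J|$, there are real numbers $c_{j}$, not all zero, such that $\prod_{j\in J}y_{j}^{c_{j}}$ is invariant under $W_{Z}$. After a change of sign we may assume $\sum c_{j}\leqslant0$. By lemma~\ref{boundary}~b), this function is then bounded. But $(\sigma_{j})_{j\in J}$ maps $M^{+}$ onto $\R_{>0}^{J}$, because the components $\eps_{j}x_{0}$ can be rescaled independently. This is a contradiction.
\end{proof}

\begin{Prop}\label{field}
Let $\mu\in M\cap E^{+}$. Then $K':=\mu^{-1}M$ is a subfield of $K$ and the pair $(K',\mu)$ is adapted. If two of the embeddings $\sigma_{1},\dots,\sigma_{b}$ agree on $W_{Z}$, they agree on $K'$.
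\end{Prop}
\begin{proof}
Set $M':=\mu^{-1}M$. It contains $1$, hence $K_{0}$. For the moment, let $K'$ denote the field generated by $M'$. Lemma~\ref{eigen}~a) and the first assertion of lemma~\ref{A23} hold for $M'$ as well. In particular
\[\eps_{j}(x-\sigma_{j}(x))\in\Ht\qquad(x\in M',\ j\leqslant b).\]
Applying $\sigma_{k}$, where $k\leqslant b$ and $\eps_{k}=\eps_{j}$, we find that $\sigma_{k}=\sigma_{j}$ on $M'$, hence on $K'$. This is the last assertion. Since $W_{Z}\subset W\cap K'$, lemma~\ref{eigen}~b) now gives (A1). Conditions (A2) and (A3) will follow from lemma~\ref{A23} once we know that $M'=K'$.

Let $S$ be the set of embeddings $K'\to\C$ that agree with $\sigma_{1}$ on $K_{0}$, and let $\rho_{0}:=\sigma_{1}|_{K'}$. The set $S$ has $[K':K_{0}]$ elements. Their restrictions to $M'$ lie in $\operatorname{Hom}_{K_{0}}(M',\C)$, which has complex dimension $\dim_{K_{0}}M'$. It is therefore enough to show that they are linearly independent on $M'$.

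The elements $\eps_{1}(x-\sigma_{1}(x))$, for $x\in M'$, span over $\R$ the space $N:=\eps_{1}(M'_{\R}\cap\Ht)$, which is a complex subspace of $V$. For $\rho=\sigma_{l}|_{K'}\in S$, put $\rho_{N}:=\sigma_{l}|_{N}$. Then
\[\rho_{N}\big(\eps_{1}(x-\sigma_{1}(x))\big)=\rho(x)-\rho_{0}(x)\qquad(x\in M').\]
So $\rho_{N}$ depends only on $\rho$, and it vanishes only for $\rho=\rho_{0}$. It is $\C$-linear if $l\leqslant m$ and antilinear otherwise. This splits $S\setminus\{\rho_{0}\}$ into two parts $S^{+}$ and $S^{-}$, which complex conjugation exchanges.

Suppose that $\sum c_{\rho}\rho=0$ is a non-trivial relation on $M'$. Evaluating at $1$ gives $\sum c_{\rho}=0$, hence $\sum c_{\rho}\rho_{N}=0$. The linear and antilinear parts vanish separately, so on $M'$ we have
\[\sum_{\rho\in S^{+}}c_{\rho}(\rho-\rho_{0})=0\qquad\text{and}\qquad\sum_{\rho\in S^{-}}c_{\rho}(\rho-\rho_{0})=0.\]
If our relation involves both $S^{+}$ and $S^{-}$, the second equation shows that it involves at least two elements of $S^{-}$. The first equation is then a non-trivial relation with fewer terms. Thus a relation with the least possible number of terms never involves both $S^{+}$ and $S^{-}$.

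Form a graph on $S$ by joining two embeddings when they occur together in such a shortest relation. It has at least one edge, and no edge joins $S^{+}$ to $S^{-}$. The automorphisms of $\C$ that fix $\sigma_{1}(K_{0})$ act on this graph, transitively on the vertices, and complex conjugation is one of them. So $\rho_{0}$ has a neighbour $\rho$, and $\bar\rho$ is another one. Every path from $\rho$ to $\bar\rho$ passes through $\rho_{0}$. Hence removing $\rho_{0}$ disconnects its connected component, and by transitivity the same is true of every vertex. This fails for a leaf of a spanning tree of a component. So there is no relation, and $M'=K'$.
\end{proof}

\subsection{Step 3}
It remains to see that every adapted pair occurs.

\begin{Prop}\label{converse}
If $(K',\mu)$ is adapted and $\kappa\in K$, then $Z(K',\mu,\kappa)$ is a subvariety of $Y$.
\end{Prop}
\begin{proof}
Put $M:=\mu K'$ and let $G$ be the image of $M_{\C}$ in $C_{0}$. We first show that its closure $\overline{G}$ in $X$ is analytic.

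Let $T\subset\C^{n}/\OK$ be the algebraic subtorus with Lie algebra $M\otimes_{\Q}\C$. Its closure $\overline{T}$ in $X_{\Delta}$ is analytic and stable under $H':=H\cap(M\otimes_{\Q}\C)$. So $B:=\overline{T}/H'$ is an analytic subset of the manifold $X_{\Delta}/H'$. It contains the group $T/H'=M_{\C}/(M\cap\OK)$ as a dense subset. On this group $q$ is proper, by (A2) and (\ref{complex}).

Let $O\subset X$ be open and relatively compact, and let $O'$ be its preimage in $T/H'$. The set $q(O')$ lies in $\pr(M_{\R})$, and at bounded distance from a finite union of cones $\pr(\tau)$. A set at bounded distance from each of two polyhedral cones is at bounded distance from their intersection (\cite{Ho}), and (A3) gives
\[\pr(\tau)\cap\pr(M_{\R})=\pr(\tau\cap M_{\R}).\]
Hence $O'$ lies in a finite union of sets $C+i(\tau\cap M_{\R})$ with $C\subset T/H'$ compact. These sets are relatively compact in $B$, as in the proof of lemma~\ref{boundary}~c). Since $O'$ is dense in the preimage of $O$ in $B$, the map $B\to X$ is proper. By Remmert's theorem its image $\overline{G}$ is analytic.

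The set $A:=(\kappa+\overline{G})\cap U$ is thus analytic in $U$, and the image of $(\kappa+M_{\C})\cap\D$ is dense in it. As $\kappa$ is a torsion point of $C_{0}$, the set $A$ is stable under a subgroup $W'$ of finite index in $W\cap K'$. By (A1), $\ln W'$ is a full lattice in
\[P:=\{r\in\R^{b}~|~r_{j}=r_{k}\text{ whenever }\sigma_{j}=\sigma_{k}\text{ on }K'\}.\]
For $\eta\in W$, the vector $(\ln y_{1},\dots,\ln y_{b})$ belongs to $\ln\eta+\ln\mu+P$ at each point of $\eta A\cap U_{0}$. On a relatively compact open subset of $U$, lemma~\ref{boundary}~b) shows that this vector stays at bounded distance from the line $\R(1,\dots,1)\subset P$. Such an open set therefore meets $\eta A$ for only finitely many classes $\eta\in W/W'$.

So $WA$ is a closed analytic subset of $U$, and its image in $Y$ is $Z(K',\mu,\kappa)$. This set is irreducible, because it contains a dense holomorphic image of a connected manifold.
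\end{proof}

Propositions~\ref{flat}, \ref{field} and \ref{converse} together give:

\begin{The}\label{main}
Let $Y$ be a manifold of type $(K,W,\Delta)$. The subvarieties of positive dimension of $Y$ that meet $Y_{0}$ are exactly the sets $Z(K',\mu,\kappa)$, where $(K',\mu)$ is adapted and $\kappa\in K$. They all have algebraic dimension zero. In particular $a(Y)=0$.
\end{The}

\subsection{Remarks}~\\
\noindent a) If $m=n$, conditions (A2) and (A3) are void. Suppose that $m=s+t$. Then $K'_{\R}\cap\Ht$ is the product of the completions of $K'$ at the archimedean places that lie under no real place of $K$. These factors involve disjoint sets of coordinates of $V$. Such a factor is a complex subspace exactly when the place is complex and the embeddings $\sigma_{l}$, $l\leqslant m$, above it all agree on $K'$. So (A2) is the conjunction of:
\begin{itemize}
\item[(i)] every real embedding of $K'$ extends to a real embedding of $K$;
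\item[(ii)] no two of $\sigma_{s+1},\dots,\sigma_{s+t}$ restrict to distinct conjugate embeddings of $K'$.
\end{itemize}
In this case $Z(K',\mu,\kappa)$ has dimension $s'+t'$, where $K'$ has $s'$ real and $2t'$ complex embeddings.\\

\noindent b) The group $W$ of a BO manifold satisfies Sankaran's \textbf{Assumption~C}: for each $\eta\neq1$ in $W$, one of $\sigma_{1}(\eta),\dots,\sigma_{b}(\eta)$ is larger than all the $|\sigma_{l}(\eta)|$ with $l>b$, or smaller than all of them. We have not used it so far. It restricts the subfields that can occur.

\begin{Cor}\label{corBO}
If $W$ satisfies Assumption~C and $(K',\mu)$ is adapted, then $b=b'\,[K:K']$. In particular, if $b$ and $n$ are coprime, every proper subvariety of positive dimension of $Y$ lies in $Y\setminus Y_{0}$.
\end{Cor}
\begin{proof}
Let $j\leqslant b$. By (A1) there is $\eta\in W\cap K'$ with $\sigma_{j}(\eta)\geqslant\sigma_{k}(\eta)>1$ for all $k\leqslant b$. Since $\eta$ is a unit, $|\sigma_{l}(\eta)|<1$ for some $l>b$. Assumption~C therefore gives $\sigma_{j}(\eta)>|\sigma_{l}(\eta)|$ for all $l>b$. So all the $[K:K']$ extensions of $\sigma_{j}|_{K'}$ are among $\sigma_{1},\dots,\sigma_{b}$.
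\end{proof}

\noindent c) For OT manifolds one has $Y=Y_{0}$, so the theorem describes all subvarieties.

\begin{Cor}\label{corOT}
Every subvariety of positive dimension of an OT manifold $X(K,W)$ is the image of a holomorphic immersion $X(K',W')\to X(K,W)$ induced by $z\mapsto\mu z+\kappa$, where $K'\subset K$ is a subfield and $W'\subset W\cap K'$. The subfields that occur are exactly those that satisfy \emph{(ii)} and for which $W\cap K'$ has rank $s'$. In particular $X(K,W)$ has a proper subvariety of positive dimension if and only if some proper subfield has these two properties.
\end{Cor}
\begin{proof}
Condition (A3) is void. Since $b=s$, condition (i) means $b'=s'$. As $\operatorname{rank}(W\cap K')\leqslant b'\leqslant s'$, conditions (A1) and (i) together mean that this rank is $s'$. Then $t'>0$ by Dirichlet's theorem, and $W\cap K'$ is admissible for $K'$. Multiply $\mu$ by a positive integer so that $\mu\in\OK$, and let $W'$ be the stabilizer of $\kappa$ modulo $\OK$ in $W\cap K'$. The map $z\mapsto\mu z+\kappa$ descends to $X(K',W')=(K'_{\C}\cap\D)/(W'\ltimes\mathcal{O}_{K'})$.
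\end{proof}

\section{\label{further}Further geometric properties}
\noindent A closed hypersurface of $Y_{0}$ need not a priori extend to $Y$, so the next result does not follow from theorem~\ref{main}. We average a hypersurface over a compact group, a classical device (see for instance \cite{BeO}). The convex function that results is an analogue of the Ronkin function.

\begin{The}\label{hyp}
The manifold $Y_{0}$ contains no closed complex hypersurface.
\end{The}
\begin{proof}
Suppose that there is one. Its preimage $D$ in the tube $\Hp^{b}\times\C^{n-b}\subset E\otimes_{\R}\C$ is a $\Gamma$-invariant hypersurface. Let $\zeta_{1},\dots,\zeta_{n}$ be the complex coordinates given by a real basis of $E$. Average the translates of the current of integration $[D]$ over the torus $E/\OK$. This gives a closed positive current
\[\Theta=i\sum\theta_{jk}\,d\zeta_{j}\wedge d\bar\zeta_{k},\]
invariant under $E$ and $W$. Its coefficients are measures in the variable $x=\operatorname{Im}\zeta\in E^{+}$, and closedness gives $\partial\theta_{jk}/\partial x_{l}=\partial\theta_{lk}/\partial x_{j}$. The matrix $(\operatorname{Re}\theta_{jk})$ is symmetric and semipositive, and it satisfies the same equations. It is therefore the Hessian of a convex function $\varphi$ on the convex set $E^{+}$.

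Choose $\eta\in W$ with $\sigma_{j}(\eta)<1$ for all $j\leqslant b$. The function $\varphi\circ\eta-\varphi$ is affine, and $\eta$ has no eigenvalue $1$. After adding a linear form to $\varphi$, we may thus assume that $\varphi\circ\eta=\varphi+c$ with $c\in\R$. Since $\eta$ is a unit, $r:=|\sigma_{l}(\eta)|>1$ for some $l>b$. Let $E'$, equal to $\R$ or $\C$, be the factor of $E$ that corresponds to $\sigma_{l}$.

Define $x_{0}\in E^{+}$ by $\sigma_{j}(x_{0})=1$ for $j\leqslant b$ and $\sigma_{j}(x_{0})=0$ for $j>b$. Then $\eta^{\nu}x_{0}\to0$ as $\nu\to+\infty$. For $\nu\in\N$ and $v\in E'$ with $|v|\leqslant r^{\nu}$, convexity gives
\begin{align*}
2\varphi(x_{0}+v/2)&\leqslant\varphi(\eta^{\nu}x_{0}+v)+\varphi(2x_{0}-\eta^{\nu}x_{0})\\
&=\nu c+\varphi(x_{0}+\eta^{-\nu}v)+\varphi(2x_{0}-\eta^{\nu}x_{0})\leqslant\nu c+O(1).
\end{align*}
So the convex function $\varphi$ grows at most logarithmically on $x_{0}+E'$, and it is constant there. Every other $x\in E^{+}$ is interior to a segment of $E^{+}$ starting at $x_{0}$. Hence $\varphi$ is bounded above on $x+E'$, and constant there too.

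It follows that $\sum\theta_{jk}v_{j}v_{k}=0$ for $v\in E'$. This is the average of the positive measure obtained by contracting $[D]$ with $v$ and $\bar v$, so that measure is zero. This means that $v$ is tangent to $D$ at every smooth point. Thus $D$ is invariant under $E'+\OK$.

This subgroup is dense in $E$. Indeed, a character of $E/\OK$ has the form $\exp(2i\pi\operatorname{Tr}(\lambda x))$ with $\lambda\in K$, and it is trivial on $E'$ only if $\lambda=0$. So $D$ contains a translate of $E$. This is impossible, because a holomorphic function that vanishes on an open subset of such a translate vanishes identically.
\end{proof}

We turn to products. Let $Y^{k}$ be of type $(K^{k},W^{k},\Delta^{k})$ for $k=1,\dots,r$. Until the end of this section, $Y$, $Y_{0}$, $U$, $K$, $W$, $V$, $E^{+}$ and $\D$ denote the products of the corresponding objects. The definitions of section~\ref{monodromy} carry over. So do lemmas~\ref{homog} and \ref{transl}, with the same proofs, provided that $W_{Z}$ contains an element without eigenvalue $1$. A homomorphism $K\to\R$ is \textbf{distinguished} if it is given by one of the embeddings $\sigma_{1},\dots,\sigma_{b}$ of one of the factors.

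\begin{The}\label{products}
Let $Z\subset Y^{1}\times\dots\times Y^{r}$ be a subvariety that meets $Y_{0}$ and whose projection to each factor has positive dimension. Then $a(Z)=0$ and $\Zt=(\kappa+\mu K'_{\C})\cap\D$, where $\kappa\in K$, $\mu\in K\cap E^{+}$ and $K'$ is a $\Q$-subalgebra of $K$. In particular there are only countably many such subvarieties.
\end{The}
\begin{proof}
We prove the theorem by induction on $r$, together with two complements. The first is that $K'=\mu^{-1}M$ for any $\mu\in M\cap E^{+}$. The second is that distinguished homomorphisms that agree on $W_{Z}$ agree on $K'$. For $r=1$ all this is contained in propositions~\ref{flat} and \ref{field}. Let $r>1$ and let $Z'$ be the projection of $Z$ to the last $r-1$ factors.

Suppose that $\dim Z>\dim Z'$. Then every point of $Z\cap Y_{0}$ lies on a set $F\times\{x\}\subset Z$, where $F\subset Y^{1}$ is one of the countably many subvarieties of theorem~\ref{main}. For each $F$, the set $\{x\in Z'~|~F\times\{x\}\subset Z\}$ is analytic. By Baire's theorem $Z=F\times Z'$ for some $F$. Then $\Gamma_{Z}=\Gamma_{F}\times\Gamma_{Z'}$ with $W_{F}\neq\{1\}$, and all the assertions follow from those for $F$ and $Z'$.

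Suppose now that $\dim Z=\dim Z'$. Then $a(Z)=a(Z')=0$. Over a dense Zariski open subset of the smooth locus of $Z'$, the map $R\to Z'$ is a finite connected unramified covering, whose total space lies in $R_{0}$. Choose $\Zt'$ so that it contains the projection of $\Zt$. By lifting paths we see that this projection is dense in $\Zt'$, and that $\Gamma_{Z}$ projects onto a subgroup of finite index in $\Gamma_{Z'}$.

The projection of $W_{Z}$ to each $W^{k}$ is non-trivial. Otherwise the function $y_{1}$ of the $k$-th factor would descend to a continuous function $R\to(0,+\infty]$, pluriharmonic where it is finite. It would be constant, contradicting lemma~\ref{nondeg} for the projection of $Z$ to $Y^{k}$. Now $W_{Z}$ is not a finite union of subgroups of infinite index. So some $\gamma\in\Gamma_{Z}$ has a linear part $\eta=(\eta^{1},\eta')$ with no trivial component, hence without eigenvalue $1$.

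Every $\lambda\in\Lambda_{Z'}$ has a multiple $\nu\lambda$, with $\nu\geqslant1$, that lifts to $\Gamma_{Z}$. The commutator of $\gamma$ with a lift lies in $\Lambda_{Z}$ and projects to $\nu(\eta'-1)\lambda$. So $M$ projects onto $M':=\Q\Lambda_{Z'}$, and $\dim M_{\C}\geqslant\dim M'_{\C}=\dim Z$. Lemma~\ref{transl} now gives $\Zt=(\kappa+M_{\C})\cap\D$, where $\kappa$ is the fixed point of $\gamma$. In particular $M_{\C}\to M'_{\C}$ is bijective.

Let $\mu=(\mu^{1},\mu')\in M\cap E^{+}$. By induction $K'':=\mu'^{-1}M'$ is an algebra. The space $\mu^{-1}M$ is the graph of a $W_{Z}$-equivariant $\Q$-linear map $L:K''\to K^{1}$ with $L(1)=1$. Let $\sigma$ be a distinguished embedding of $K^{1}$, and let $\rho_{1},\dots,\rho_{e}$ be the distinct restrictions to $K''$ of the distinguished homomorphisms of the other factors. Since the projection of $\Zt$ is dense in $\Zt'$, the form $\sigma\circ L$ is non-negative on the cone $\{\rho_{1},\dots,\rho_{e}>0\}$ of $K''_{\R}$. So it vanishes on the common kernel of the $\rho_{l}$ and is a linear combination of them.

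The forms $\sigma\circ L$ and $\rho_{l}$ are eigenvectors of $W_{Z}$. The characters of the $\rho_{l}$ are distinct on $W_{Z'}$ by induction. Being positive, they remain distinct on a subgroup of finite index. Hence $\sigma\circ L$ is a multiple of a single $\rho_{l}$, and it equals $\rho_{l}$ because $L(1)=1$. As $\sigma$ is injective, $L$ is a ring homomorphism, and its graph $K'$ is a subalgebra containing $W_{Z}$. We have also shown that each such $\sigma$ agrees on $K'$ with a distinguished homomorphism of another factor. So the second complement passes from $Z'$ to $Z$.
\end{proof}

For automorphisms of OT manifolds of simple type, the following statement is due to Braunling and Vuletescu (\cite{BV}).

\begin{Cor}
Let $f$ be a non-constant meromorphic map from $Y^{2}$ to $Y^{1}$ whose image meets $Y^{1}_{0}$. Then $f$ is induced by a complex affine map that extends $x\mapsto\mu L(x)+\kappa$, where $L:K^{2}\to K^{1}$ is an embedding of fields and $\mu,\kappa\in K^{1}$. In particular, if $Y^{1}$ and $Y^{2}$ are bimeromorphic, then $K^{1}\cong K^{2}$.
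\end{Cor}
\begin{proof}
The graph of $f$ falls under the second case of the preceding proof, with $Z'=Y^{2}$ and $K''=K^{2}$.
\end{proof}

\section{Three examples}
\noindent a) Let $Y$ be the threefold of \cite{BO}, section~4. Here $K=\Q(\alpha)$ and $W=\langle\alpha\rangle$, where $\alpha$ is the Salem number with minimal polynomial $X^{4}-X^{3}-X^{2}-X+1$. All the units of $W$ are reciprocal. Theorem~\ref{main} gives $a(Y)=0$, which settles the question left open there. Since $b=1$, corollary~\ref{corBO} shows moreover that all the curves and surfaces of $Y$ lie in the divisor at infinity.\\

\noindent b) Let $K=\Q(\theta)$ with $\theta=2^{1/6}$, and put $\omega:=e^{2i\pi/3}$. Number the embeddings so that $\sigma_{1},\dots,\sigma_{4}$ send $\theta$ to $\theta$, $-\theta$, $\omega\theta$, $-\omega\theta$. The group $W=\langle\theta^{2}-1,(\theta-1)^{2}\rangle$ is admissible, and an Inoue surface in the OT fourfold $X(K,W)$ is exhibited in section~3 of \cite{OVV}.

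The proper subfields of $K$ are $\Q$, $\Q(\theta^{3})$ and $\Q(\theta^{2})$. Only the last satisfies the rank condition of corollary~\ref{corOT}, and it satisfies (ii). So the proper subvarieties of positive dimension are exactly the immersed Inoue surfaces $Z(\Q(\theta^{2}),\mu,\kappa)$.

Now replace $\sigma_{4}$ by its conjugate. This changes the complex structure but not the smooth manifold (compare \cite{Ka}). Condition (ii) fails for $\Q(\theta^{2})$, so the new fourfold has no proper subvariety of positive dimension. Neither the criterion of \cite{OV} nor that of \cite{OVV} applies to it.\\

\noindent c) Finally we show that theorem~\ref{main} does not extend to subvarieties at infinity. Keep the field of b) with its first numbering, and take $b=1$. Choose a totally positive unit $\eta$ with $\sigma_{1}(\eta)>|\sigma_{l}(\eta)|$ for all $l>1$, and set $W=\langle\eta\rangle$. For a large integer $\nu$, the element $v:=\nu+\theta^{3}$ satisfies
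\[\sigma_{2}(\eta)/\sigma_{1}(\eta)<\sigma_{2}(v)/\sigma_{1}(v)<1.\]
Take regular subdivisions of the three cones of $E$ spanned by $\{1,v\}$, $\{v,\eta\}$ and $\{\theta^{3},\eta\theta^{3}\}$. Their translates under $W$ form a fan $\Delta$, and $\pr$ maps $|\Delta|\setminus\{0\}$ bijectively onto $\{x_{1}>0,\ x_{2}\neq0\}\subset\R^{2}$. So these data define a BO fourfold $Y$.

Some two-dimensional cone of $\Delta$ spans $\Q(\theta^{3})_{\R}$. The corresponding orbit in $X$ is
\[T=V/(\Q(\theta^{3})_{\C}+\OK),\qquad\text{where }\Q(\theta^{3})_{\C}=\{z_{1}=z_{3},\ z_{2}=z_{4}\}.\]
In the coordinates $(z_{3}-z_{1},z_{4}-z_{2})$, the elements $\theta^{2},\theta^{4}$ span a lattice of the line $\C(1,1)$, and $\theta,\theta^{5}$ span a lattice of the line $\C(1,-1)$. Hence $T$ is isogenous to a product of two elliptic curves. It embeds in $Y$, because $W$ permutes the non-zero cones freely. Thus $Y\setminus Y_{0}$ contains an abelian surface, whereas by corollary~\ref{corBO} no proper subvariety of positive dimension meets $Y_{0}$.

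\end{document}
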